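# Flows driven by multi-indices models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove local well-posedness of the Cauchy problem on the torus for scalar semilinear singular SPDEs driven by multi-indices models, in the full subcritical regime. Neither smallness nor approximability by smooth models is assumed, and the solution is locally Lipschitz in the model. The main step is to show that every multi-index model is the projection of a model on trees, which can be chosen in a locally Lipschitz way. We also identify the renormalised equation and prove that the flows determine the multi-index model.

**Contents.** 1 Introduction. 2 Models and elementary differentials over multi-indices. 3 Solution theory for a multi-index SPDE. 4 Renormalisation and recovery of the model.

## 1 Introduction

The subject of this paper is the scalar singular stochastic partial differential equation (SPDE)
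$$Lu=\sum_{l=0}^N a_l(\mathbf u)\,\xi_l\quad\text{on }\mathbb R\times\mathbb T^d,\qquad L=\partial_0+(-\Delta)^{m/2}.\tag{1.1}$$
Here $m\ge2$ is even, $\mathbf u=(\partial^nu/n!)_n$, the $a_l$ are smooth, $\xi_0$ is a constant, and $\xi_1,\dots,\xi_N$ are distributions of parabolic regularity $\alpha_1,\dots,\alpha_N<0$. Examples are the generalised KPZ equation, the generalised parabolic Anderson model and the $\Phi^4_{4-\delta}$ equation. Regularity structures [Hai, BHZ, BCCH] solve subcritical equations of this form by a fixed point argument. Its input is a model with one distribution for each decorated tree.

Otto, Sauer, Smith and Weber [OSSW] proposed a smaller model, indexed by multi-indices, whose components are certain sums over trees. Its algebra was developed in [LOT] and extended to general semilinear equations in [BL]. Stochastic estimates were obtained in [LOTT, BOT, GT]. Solving the equation from such a model has proved harder, because the Picard map does not preserve the space spanned by multi-indices. Bruned, Hou, Laubie and Zhu [BHLZ] made this obstruction precise: the multi-indices Hopf algebra lacks the cocycle on which the usual fixed point rests.

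Two solution theories are available. Bellingeri, Bruned and Hou [BBH] solved differential equations driven by the multi-indices rough paths of [Lin]. They use the log-ODE method, which is specific to one variable. Broux, Otto and Steele [BOS] used a continuity method to construct space-time periodic solutions of the $\Phi^4$ equation, for small coupling and for limits of smooth models. A sequel on the corresponding Cauchy problem is announced in [GT]. Multi-indices also appear in the flow equation approach to the generalised KPZ equation [CF], whose input is not a model. To our knowledge, no solution theory from multi-indices models was known for the general equation (1.1).

Our aim is to provide one. A multi-index model consists of distributions $\Pi_{x\beta}$ and $\Pi^-_{x\beta}$, which describe $u$ and $Lu$ near the point $x$. In the spirit of Davie [Dav] and of the robust formulation of [BOS], we call $u$ a solution if, for some locally bounded field of jets $p$ and some $\gamma>m$,
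$$u=\sum_{|\beta|\le m}z^\beta[p(x)]\,\Pi_{x\beta}+O(\lambda^\gamma),\qquad Lu=\sum_{|\beta|\le m}z^\beta[p(x)]\,\Pi^-_{x\beta}+O(\lambda^{\gamma-m})\tag{1.2}$$
at scale $\lambda$ around every $x$. The $z^\beta[p]$ are elementary differentials of $a$. No trees occur in this definition.

The obstruction of [BHLZ] is algebraic, and we get around it analytically. The model prescribes only some linear combinations of the distributions attached to trees. We construct the missing ones degree by degree, in such a way that the prescribed combinations are respected. The resulting tree model is not canonical, but a fixed point argument can be run on it. We then show that the fixed points are exactly the solutions of (1.2), so the choices made have no effect on the result.

Non-canonical extensions go back to Lyons and Victoir [LV]; see also [TZ], [Hai, Prop. 4.11] and [BH]. The map from trees to multi-indices comes from [LOT, BL]. We also use the coherence of solutions and the generalised Da Prato–Debussche decomposition from [BCCH], and a three-point argument as in [OSSW].

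In our main statement, $r$ is the regularity exponent of Assumption 2.1. The distribution $\psi$ is the part of negative degree of the first sum in (1.2). It depends only on the model and on $a$, and it vanishes if $r>0$. The three assertions are Theorems 3.6, 4.1 and 4.2.

**Theorem 1.1.** *Let (1.1) be subcritical, let $Z$ be a multi-index model, and let $\eta>\max(r,0)$ be close enough to $\max(r,0)$.*

1. *For every $s\in\mathbb R$ and $v\in C^\eta(\mathbb T^d)$ there is a unique maximal solution such that $u-\psi$ has initial value $v$ at time $s$. These solutions form a local flow on $C^\eta(\mathbb T^d)$, which is locally Lipschitz in $(Z,v)$.*
2. *If $Z$ is a smooth model with counterterm $\mathsf c$, then $u$ solves (1.1) with $\mathsf c[\mathbf u]$ added to the right-hand side.*
3. *Two models over the full set of multi-indices that give the same solutions for all subcritical nonlinearities and all initial data are equal.*

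**Remark 1.2.** By 1 and 3, the multi-index model carries exactly the information that scalar equations use. Assertions 1 and 2 also hold for smaller models adapted to one family of nonlinearities, such as the model of [BOS]. The theorem is deterministic and local in time. It does not cover the quasilinear equation of [OSSW].

The paper is organised as follows. Section 2 introduces multi-indices, trees and models. Its main algebraic identity is Proposition 2.5, from which we deduce the lifting result, Theorem 2.8. In Section 3 we define solutions, identify them with modelled distributions in Proposition 3.4, and prove well-posedness in Theorem 3.6. Section 4 treats counterterms and shows how the flows determine the model.

## 2 Models and elementary differentials over multi-indices

### 2.1 Algebraic preliminaries

For $x\in\mathbb R^{1+d}$ and $n\in\mathbb N^{1+d}$ put $|x|=|x_0|^{1/m}+\sum_{i\ge1}|x_i|$ and $|n|=mn_0+\sum_{i\ge1}n_i$. Degrees of polynomials are measured by $|n|$. Periodic means invariant under $\{0\}\times\mathbb Z^d$. The letter $k$ denotes a finitely supported map $\mathbb N^{1+d}\to\mathbb N$, and $e_n$ is the indicator of $n$. We write $k!=\prod_nk(n)!$ and $p^k=\prod_np_n^{k(n)}$, and we set $\alpha_0=0$.

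**Assumption 2.1.** No nonempty sum of the numbers $\alpha_1,\dots,\alpha_N$, with repetitions allowed, is an integer. A number $r\notin\mathbb Z$ with $r<m+\min_l\alpha_l$ is fixed, and $(l,k)$ is called *subcritical* if
$$m+\alpha_l+\sum_nk(n)\min(r-|n|,0)>r.\tag{2.1}$$
Each $a_l$ is a smooth function of finitely many variables $p_n$, and $\partial^ka_l=0$ unless $(l,k)$ is subcritical.

This is the usual subcriticality condition. The first requirement is met by lowering the $\alpha_l$ slightly.

Decreasing $k$ preserves (2.1). The left-hand side of (2.1) takes finitely many values above $r$, so all of these are at least $r+\kappa$ for some $\kappa>0$. If $(l,e_{n_1}+\dots+e_{n_j})$ is subcritical and $\theta_i\ge\min(r,|n_i|)$ for all $i$, then
$$m+\alpha_l+\sum_i(\theta_i-|n_i|)\ \ge\ \kappa+\max(r,\theta_1,\dots,\theta_j).\tag{2.2}$$
Indeed, this holds when every $\theta_i$ is minimal, and increasing one $\theta_i$ increases the left side at least as much as the right. The choice $\theta_i=|n_i|$ shows that $|n_i|<m$.

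**Definition 2.2.** A *multi-index algebra* is a commutative unital graded algebra $\mathcal A=\bigoplus_{\zeta\in\mathbb R}\mathcal A_\zeta$, with commuting derivations $D_n$ of degree $-|n|$ and elements $z_n\in\mathcal A_{|n|}$, $\mathsf a_l\in\mathcal A_{m+\alpha_l}$, such that:

- $D_nz_{n'}=\delta_{n,n'}$;
- $D^k\mathsf a_l=0$ unless $(l,k)$ is subcritical;
- the $z_n$ and $D^k\mathsf a_l$ generate $\mathcal A$.

It *describes* the nonlinearity $a$ if $z_n\mapsto p_n$, $D^k\mathsf a_l\mapsto\partial^ka_l(p)$ extends to an algebra morphism. We write this morphism as $q\mapsto q[p]$, or $q[a,p]$.

**Example 2.3.** (a) The *full* algebra is the polynomial algebra in the $z_n$ and in variables $z_{(l,k)}=D^k\mathsf a_l$, for $(l,k)$ subcritical. Its monomials $z^\beta$ are, up to normalisation, the multi-indices of [BL]. It describes every subcritical nonlinearity.

(b) For $Lu=cu^3+\xi$ take $\mathbb R[z_\xi,z_{\mathfrak 3},(z_n)_n]$ with $D_n=\partial_{z_n}$, $\mathsf a_0=z_{\mathfrak 3}z_0^3$ and $\mathsf a_1=z_\xi$. This gives the multi-indices of [BOT, BOS]. There the exponent of $z_\xi$ is omitted, since the other exponents determine it.

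From now on $\mathcal A$ is fixed and describes $a$. A subscript $\zeta$ denotes the component in $\mathcal A_\zeta$.

### 2.2 Elementary differentials and recentring

We define symbols, branches and trees recursively.

- Each $X^n$ is a *symbol*, of degree $|n|$. If a tree $\tau$ contains some $\Xi_l$ with $l\ge1$, then $\mathcal I\tau$ is a symbol, of degree $|\tau|+m$. For all other trees we set $\mathcal I\tau=0$.
- For a symbol $\sigma$, the expression $\nabla^n\sigma$ stands for $\partial^n\sigma/n!$. We set $\nabla^nX^n=1$, and $\nabla^nX^{n'}=0$ if $n'\not\ge n$. In all other cases $\nabla^n\sigma$ is a *branch*, of degree $|\sigma|-|n|$. Branches are free commuting variables.
- A *tree* is a finite product $\tau=\Xi_l\prod_bb^{j_b}$ over distinct branches $b=\nabla^{n_b}\sigma_b$, such that $(l,k)$ is subcritical for $k=\sum_bj_be_{n_b}$. Its degree is $\alpha_l+\sum_bj_b|b|$.

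The elementary differentials are
$$\Upsilon[X^n]=z_n,\qquad\Upsilon[\mathcal I\tau]=\Upsilon[\tau],\qquad\Upsilon[\tau]=D^k\mathsf a_l\prod_b\frac{\Upsilon[\sigma_b]^{j_b}}{j_b!},$$
where the middle formula applies when $\mathcal I\tau$ is a symbol. Thus $\Upsilon[\sigma]\in\mathcal A_{|\sigma|}$ and $\Upsilon[\tau]\in\mathcal A_{|\tau|+m}$.

**Lemma 2.4.** *Every tree satisfies $|\tau|+m\ge\kappa+\max(r,\max_b|\sigma_b|)$, and $D_n\Upsilon[\tau]=0$ unless $|\tau|+m\ge\kappa+|n|$. There are finitely many symbols and trees below any given degree.*

*Proof.* By induction, every branch has $|\sigma_b|\ge\min(r,|n_b|)$, and (2.2) gives the first claim.

If $D_n\Upsilon[\tau]\ne0$, then either $D_n\Upsilon[\sigma_b]\neq0$ for some $b$, or $(l,k+e_n)$ is subcritical. In the first case $|n|\le|\sigma_b|$ by induction. In the second we apply (2.2) with the additional entry $\theta=|n|$.

Finiteness follows by induction on the degree in steps of $\kappa$. Indeed, (2.1) bounds the number of branches with $|n_b|>r$, and all other branches have positive degree. ∎

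Put $r_+=\max(r,0)$. Decrease $\kappa$ so that $(r_+,r_++\kappa]$ contains no integer and no degree of a symbol. Fix
$$\eta\in(r_+,r_++\kappa),\qquad\gamma\in(m,m+1),$$
with no degree of a symbol in $(m,\gamma]$.

Let $\mathcal U$ be the span of the symbols of degree at most $m$, and $\mathcal F$ the span of the trees of degree at most $0$. Apart from $\Xi_0$, these trees have negative, non-integer degree. Set
$$\mathbb U=\sum_{|\sigma|\le m}\Upsilon[\sigma]\otimes\sigma=\sum_{|n|\le m}z_nX^n+\mathcal I\mathbb F,\qquad\mathbb F=\sum_{|\tau|\le0}\Upsilon[\tau]\otimes\tau .$$
Linear maps on either tensor factor act on these elements in the obvious way. The *populated* spaces $\mathcal P,\mathcal P^-\subset\mathcal A$ are spanned by the coefficients of $\mathbb U$ and of $\mathbb F$, respectively. In Example 2.3 they are spanned by monomials.

Given $\pi=(\pi^{(n)})_{|n|<m}$ with $\pi^{(n)}\in\bigoplus_{\zeta>|n|}\mathcal P_\zeta$, the *recentring map* is defined, as in [LOT, BL], by
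$$\Gamma^*q=\sum_k\frac{\pi^k}{k!}D^kq.\tag{2.3}$$
Each $\pi^{(n)}D_n$ raises degrees, so this formal series has finitely many terms below any degree. By the Leibniz rule, $\Gamma^*$ is multiplicative.

Now let $\Gamma$ be a linear map on symbols such that $\Gamma-\mathrm{id}$ lowers degrees and $\Gamma X^n=(X+h)^n$ for some $h$. We extend it to trees by
$$\Gamma\Big(\Xi_l\prod_i\nabla^{n_i}\sigma_i\Big)=\Xi_l\prod_i\nabla^{n_i}\Gamma\sigma_i.\tag{2.4}$$
This is consistent with our conventions for $\nabla^nX^{n'}$. By Lemma 2.4, the action on trees of degree $\zeta-m$ only uses the action on $\mathcal U_{<\zeta}$.

**Proposition 2.5.** *Let $\zeta\le m$ and let $\Gamma$ be such a map on $\mathcal U_{<\zeta}$. If $\Gamma\mathbb U_\theta=(\Gamma^*\mathbb U)_\theta$ for all $\theta<\zeta$, then $\Gamma\mathbb F_\zeta=(\Gamma^*\mathbb F)_\zeta$.*

*Proof.* For $W=\mathbb U$ or $W=\Gamma^*\mathbb U$, put
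$$\mathsf F(W)=\sum_{l,k}\frac{D^k\mathsf a_l}{k!}\,\Xi_l\prod_n(\nabla^nW-z_n)^{k(n)}.$$
The component $(\nabla^nW-z_n)_\theta$ vanishes unless $\theta\ge\min(r,|n|)$. If $|n|<r$, it vanishes unless $\theta>|n|$. Hence $\mathsf F(W)_\zeta$ is a finite combination of terms
$$D^k\mathsf a_l\ \Xi_l\prod_i(\nabla^{n_i}W-z_{n_i})_{\theta_i},\qquad\zeta=m+\alpha_l+\sum_i(\theta_i-|n_i|).$$
By (2.2), all $\theta_i<\zeta$. The hypothesis and (2.4) therefore give $\Gamma\,\mathsf F(\mathbb U)_\zeta=\mathsf F(\Gamma^*\mathbb U)_\zeta$.

Next, $\nabla^n\Gamma^*\mathbb U-z_n=\pi^{(n)}+\sum_{b:\,n_b=n}\Gamma^*\Upsilon[\sigma_b]\,b$. By the multinomial formula, the coefficient of $\tau=\Xi_l\prod_b b^{j_b}$ in $\mathsf F(\Gamma^*\mathbb U)$ is
$$\sum_{k'}\frac{\pi^{k'}}{k'!}D^{k'+k}\mathsf a_l\ \prod_b\frac{(\Gamma^*\Upsilon[\sigma_b])^{j_b}}{j_b!}=\Gamma^*\Upsilon[\tau].$$
Thus $\mathsf F(\Gamma^*\mathbb U)_\zeta=(\Gamma^*\mathbb F)_\zeta$. The case $\pi=0$ gives $\mathsf F(\mathbb U)_\zeta=\mathbb F_\zeta$. ∎

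### 2.3 Models

Fix an integer $\bar r>m-r$. Test functions $\varphi$ are supported in the unit ball and have $C^{\bar r}$ norm at most one. We write $\varphi^\lambda_x$ for the $L^1$-preserving parabolic rescaling to scale $\lambda\le1$ around $x$.

Let $K$ be a truncated Green function of $L$ as in [Hai, Lemmas 5.5 and 7.7]. It is compactly supported and non-anticipative, it annihilates polynomials of degree at most $m+1$, and it differs from the Green function by a smooth function. We fix a kernel $G=K+S$, where $S$ is any Schwartz function.

**Definition 2.6.** A *multi-index model* $Z$ consists of tempered distributions $\Pi_x$ and $\Pi_x^-$ with values in $\mathcal P$ and $\mathcal P^-$, and of parameters $\pi_{xy}$ defining recentring maps $\Gamma^*_{xy}$, with the following properties.

- **(M1)** In all degrees $\zeta\le m$, $\Pi_x=\Gamma^*_{xy}\Pi_y$ and $\Pi^-_x=\Gamma^*_{xy}\Pi^-_y$.
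- **(M2)** For integer $\zeta\le m$, $\Pi_{x,\zeta}=\sum_{|n|=\zeta}z_n(\cdot-x)^n$. The component $\Pi^-_{x,m}$ is a constant $\xi_0\mathsf a_0$.
- **(M3)** For non-integer $\zeta$, $\Pi_{x,\zeta}-G*\Pi^-_{x,\zeta}$ is a polynomial of degree less than $\zeta$, and $\Pi_{x,\zeta}(\varphi^\lambda_x)=O(\lambda^\zeta)$.
- **(M4)** $\Pi^-_{x+e}(\cdot+e)=\Pi^-_x$ for $e\in\{0\}\times\mathbb Z^d$, and
$$\|Z\|:=\sup_{x,\zeta,\varphi,\lambda}(1+|x_0|)^{-M}\lambda^{m-\zeta}\,|\Pi^-_{x,\zeta}(\varphi^\lambda_x)|<\infty .$$

Here $M\ge0$ is arbitrary but fixed. The distance $\|Z-\bar Z\|$ is the same supremum for $\Pi^--\bar\Pi^-$.

The usual bounds on $\Pi$ and $\Gamma^*$ will follow from Theorem 2.8.

**Remark 2.7.** The choice $S=0$ is the convention of [Hai]. A nonzero $S$ accommodates the space-time periodic models of [BOS], with the usual normalisation (M2). These satisfy $L\Pi_x=\Pi^-_x$ modulo polynomials, with bounds on $\Pi_x$ at all scales.

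To see this, note that lattice translations act unipotently on the components of $\Pi_x^-$, so its Fourier transform is supported on the dual lattice. Take $\hat G=(1-\chi)/\hat L$, where the cutoff $\chi$ equals $1$ near $0$ and vanishes near the rest of that lattice. Then $\Pi_{x,\zeta}-G*\Pi^-_{x,\zeta}$ is a polynomial by Liouville's theorem. The large-scale bound forces its degree to be less than $\zeta$.

A *tree model* $\hat Z=(\hat\Pi,\Gamma)$ is a periodic model on $\mathcal U\oplus\mathcal F$ in the sense of [Hai, Def. 2.17]. Thus $\Gamma_{yx}-\mathrm{id}$ lowers degrees, and for $|x-y|\le1$ in the last bound,
$$\hat\Pi_y\Gamma_{yx}=\hat\Pi_x,\quad\Gamma_{y'y}\Gamma_{yx}=\Gamma_{y'x},\quad|\hat\Pi_x\tau(\varphi^\lambda_x)|\lesssim\lambda^{|\tau|},\quad|\Gamma_{yx}\tau|_\theta\lesssim|x-y|^{|\tau|-\theta}.$$
The constants may grow polynomially in $x_0$. We require in addition that:

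- the model is the standard one on polynomials, $\hat\Pi_x\Xi_0$ is a constant, and $\Gamma_{yx}$ satisfies (2.4);
- for $\tau\ne\Xi_0$, both $\Gamma_{yx}\mathcal I\tau-\mathcal I\Gamma_{yx}\tau$ and $\hat\Pi_x\mathcal I\tau-G*\hat\Pi_x\tau$ are polynomials of degree less than $|\tau|+m$.

We will use Hairer's extension theorem [Hai, Thm 5.14, Lemmas 5.19 and 5.21]. Given a model on trees of non-integer degree, the formula
$$\Pi^K_x\mathcal I\tau=K*\hat\Pi_x\tau-\sum_{|n|<|\tau|+m}\frac{(\cdot-x)^n}{n!}(\partial^nK*\hat\Pi_x\tau)(x)$$
defines a model $(\Pi^K,\Gamma^K)$ on the span of the polynomials and the $\mathcal I\tau$, with $\Gamma^K\mathcal I-\mathcal I\Gamma$ polynomial-valued. Its local bounds and Lipschitz constants are polynomial in the local norms of $(\hat\Pi,\Gamma)$.

We also use the following consequence of the equivalence of norms on polynomials. For each fixed $\lambda$,
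$$|c_n|\lesssim\lambda^{-|n|}\sup_\varphi\Big|\Big(\sum_{|n'|\le m}c_{n'}(\cdot-y)^{n'}\Big)(\varphi^\lambda_y)\Big|,\tag{2.5}$$
with a constant independent of $\lambda$.

### 2.4 Lifting a multi-index model

**Theorem 2.8.** *For every tree model, the formulae*
$$\Pi_x=\hat\Pi_x\mathbb U,\qquad\Pi^-_x=\hat\Pi_x\mathbb F,\qquad z_n+\pi^{(n)}_{xy}=\text{coefficient of }X^n\text{ in }\Gamma_{yx}\mathbb U\tag{2.6}$$
*define a multi-index model, for some $M$. Conversely, every multi-index model $Z$ arises in this way from a tree model $\hat Z$. The map $Z\mapsto\hat Z$ can be chosen bounded and Lipschitz on bounded sets, where tree models carry a weight $(1+|x_0|)^{-M'}$ with $M'$ independent of $Z$.*

*Proof.* For the first statement it suffices to show that $\Gamma_{yx}\mathbb U_\zeta=(\Gamma^*_{xy}\mathbb U)_\zeta$ for $\zeta\le m$. Proposition 2.5 then gives the same identity for $\mathbb F$, and (M1) follows by applying $\hat\Pi_y$. The other properties are immediate. The polynomial parts of the two sides agree by the definition of $\pi_{xy}$. The remaining parts are $\mathcal I\Gamma_{yx}\mathbb F_\zeta$ and $\mathcal I(\Gamma^*_{xy}\mathbb F)_\zeta$, which agree by induction on $\zeta$ and Proposition 2.5.

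For the converse we use induction over the finitely many degrees $\zeta\le m$ that can occur among the $|\sigma|$, the $|\tau|+m$, or in $\Gamma^*\mathbb U$ and $\Gamma^*\mathbb F$. Suppose that $\hat Z$ has been constructed on $\mathcal U_{<\zeta}\oplus\mathcal F_{<\zeta-m}$, and that for all $\theta<\zeta$
$$\hat\Pi_x\mathbb F_\theta=\Pi^-_{x,\theta},\qquad\hat\Pi_x\mathbb U_\theta=\Pi_{x,\theta},\qquad\Gamma_{yx}\mathbb U_\theta=(\Gamma^*_{xy}\mathbb U)_\theta.\tag{2.7}$$
Below, $\tau$ ranges over the trees of degree $\zeta-m$.

*Step 1: recentring.* Define $\Gamma_{yx}\tau$ by (2.4). The bounds and the composition rule pass to products. By Proposition 2.5,
$$\Gamma_{yx}\mathbb F_\zeta=(\Gamma^*_{xy}\mathbb F)_\zeta.\tag{2.8}$$

*Step 2: a provisional realisation.* Take an orthonormal basis of compactly supported parabolic wavelets $\phi$ as in [Hai, §3.1], of regularity $\bar r$ and with vanishing moments up to that order. It includes the scaling functions at scale $1$ and is invariant under integer translations. Let $x_\phi$ be the centre of $\phi$, and set
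$$\tilde\Pi_x\tau=\sum_\phi\big(\hat\Pi_{x_\phi}(\Gamma_{x_\phi x}\tau-\tau)\big)(\phi)\;\phi .$$
Only trees of lower degree appear on the right. For $\tau=\Xi_0$ the sum is zero, so suppose $|\tau|<0$.

For a wavelet of scale $\mu$, the coefficient is bounded by a constant times
$$\mu^{(m+d)/2}\sum_\theta\mu^\theta|x-x_\phi|^{|\tau|-\theta},$$
where $\theta\in(r-m,|\tau|)$ runs over degrees of trees. Test the series against $\varphi^\lambda_x$. A dyadic scale $\mu\ge\lambda$ contributes $O(\mu^{|\tau|})$. A scale $\mu<\lambda$ contributes $O(\lambda^{|\tau|}\sum_\theta(\mu/\lambda)^{\bar r+\theta})$, by the vanishing moments. Since $|\tau|<0<\bar r+\theta$, we obtain $|\tilde\Pi_x\tau(\varphi^\lambda_x)|\lesssim\lambda^{|\tau|}$.

Moreover, $\hat\Pi_{x_\phi}(\Gamma_{x_\phi x}\tau-\Gamma_{x_\phi y}\tau)=\hat\Pi_y(\Gamma_{yx}\tau-\tau)$ does not depend on $\phi$. Therefore
$$\tilde\Pi_x\tau-\tilde\Pi_y\tau=\hat\Pi_y(\Gamma_{yx}\tau-\tau).\tag{2.9}$$

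*Step 3: matching the given model.* By (M1), (2.7), (2.8) and (2.9), in this order,
$$\begin{aligned}\Pi^-_{x,\zeta}-\Pi^-_{y,\zeta}&=\big((\Gamma^*_{xy}-\mathrm{id})\Pi^-_y\big)_\zeta=\hat\Pi_y\big((\Gamma^*_{xy}-\mathrm{id})\mathbb F\big)_\zeta\\&=\hat\Pi_y(\Gamma_{yx}-\mathrm{id})\mathbb F_\zeta=\tilde\Pi_x\mathbb F_\zeta-\tilde\Pi_y\mathbb F_\zeta .\end{aligned}$$
Hence the discrepancy $E=\Pi^-_{x,\zeta}-\tilde\Pi_x\mathbb F_\zeta$ does not depend on $x$. It is periodic, it takes values in $\mathcal P^-_\zeta$, and $|E(\varphi^\lambda_x)|\lesssim\lambda^{\zeta-m}$ at every $x$.

Choose, once and for all, linear forms $\ell_\tau$ on $\mathcal P^-_\zeta$ such that $q=\sum_\tau\ell_\tau(q)\Upsilon[\tau]$ for all $q$. Set
$$\hat\Pi_x\tau=\tilde\Pi_x\tau+\ell_\tau(E).$$
The bound of Step 2 is preserved, and so is (2.9), which now reads $\hat\Pi_y\Gamma_{yx}\tau=\hat\Pi_x\tau$. By construction, $\hat\Pi_x\mathbb F_\zeta=\Pi^-_{x,\zeta}$.

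*Step 4: integration.* Let $\tau\ne\Xi_0$. For distant $x,y$, the map $\Gamma_{yx}$ is a product of polynomially many unipotent triangular maps, each with polynomially bounded entries. It therefore grows polynomially. Hence $g_x\tau:=S*\hat\Pi_x\tau$ is smooth, and its derivatives near $x$ grow polynomially in $x_0$. With $\mathsf T^\zeta_x$ the Taylor polynomial at $x$ of degree less than $\zeta$, put
$$\hat\Pi_x\mathcal I\tau=\Pi^K_x\mathcal I\tau+(\mathrm{id}-\mathsf T^\zeta_x)g_x\tau.\tag{2.10}$$
This is $O(\lambda^\zeta)$ against $\varphi^\lambda_x$, and it equals $G*\hat\Pi_x\tau$ modulo polynomials of degree less than $\zeta$.

It follows that $\hat\Pi_x\mathcal I\tau-\hat\Pi_y\mathcal I\Gamma_{yx}\tau=\hat\Pi_yP_{yx}$ for a unique polynomial $P_{yx}\in\mathcal U_{<\zeta}$. Define $\Gamma_{yx}\mathcal I\tau=\mathcal I\Gamma_{yx}\tau+P_{yx}$. At scale $\lambda=|x-y|$ around $y$, both terms defining $\hat\Pi_yP_{yx}$ are $O(\lambda^\zeta)$, so (2.5) gives the required bound on $P_{yx}$. The composition rule holds because its defect is a polynomial annihilated by $\hat\Pi_{y'}$.

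*Step 5: closing the induction.* For integer $\zeta$, the identity $\hat\Pi_x\mathbb U_\zeta=\Pi_{x,\zeta}$ is (M2). Otherwise, by (M3) and Step 3, the two sides differ by a polynomial of degree less than $\zeta$ that is $O(\lambda^\zeta)$ at $x$. This polynomial vanishes by (2.5).

By (2.8), the difference $\Gamma_{yx}\mathbb U_\zeta-(\Gamma^*_{xy}\mathbb U)_\zeta$ is a polynomial in $X$. Applying $\hat\Pi_y$ to it gives $\Pi_{x,\zeta}-(\Gamma^*_{xy}\Pi_y)_\zeta=0$, so it vanishes. This proves (2.7) in degree $\zeta$, and (2.7) implies (2.6).

Finally, every step is multilinear in $\Pi^-$ and the objects already constructed, and commutes with lattice translations. Applying the same estimates to differences, one factor at a time, gives the Lipschitz bound. Each of the finitely many steps increases the weight exponent by an amount independent of $Z$. ∎

**Remark 2.9.** In Step 3 one may add to $\hat\Pi_x\tau$ any constants $c_\tau$ with $\sum_\tau c_\tau\Upsilon[\tau]=0$. Such relations occur already for the multiplicative heat equation with space-time white noise. There $\Xi\,\mathcal I(\Xi\,\mathcal I(\Xi)^2)$ and $\Xi\,\mathcal I(\Xi)\,\mathcal I(\Xi\,\mathcal I(\Xi))$ have proportional elementary differentials. The fibres of (2.6) are then unbounded, so the multi-index distance does not control the distance between arbitrary tree models.

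## 3 Solution theory for a multi-index SPDE

### 3.1 Davie solutions

Let $U_-=\sum_{\zeta<0}\mathbb U_\zeta[p]$ and $F_-=\sum_{\zeta<0}\mathbb F_\zeta[p]$, and put
$$\psi=\sum_{\zeta<0}\Pi_{x,\zeta}[p],\qquad\psi^-=\sum_{\zeta<0}\Pi^-_{x,\zeta}[p].$$
By Lemma 2.4, every $D_n$ vanishes on populated elements of negative degree. These four objects therefore depend neither on $p$ nor, by (M1), on $x$. By (M3), $\psi=G*\psi^-$, so $\psi^--L\psi$ is smooth.

**Definition 3.1.** A *solution* on an open time interval $I$ is a periodic distribution $u$ on $I\times\mathbb R^d$, together with a locally bounded periodic map $p=(p_n)_{|n|\le m}$, such that
$$\big|(u-\Pi_x[p(x)])(\varphi^\lambda_x)\big|\lesssim\lambda^\gamma,\qquad\big|(Lu-\Pi^-_x[p(x)])(\varphi^\lambda_x)\big|\lesssim\lambda^{\gamma-m},\tag{3.1}$$
uniformly over $\varphi$, over $x$ in compact sets, and over small $\lambda$.

Proposition 3.4 shows that $u-\psi=p_0$. A solution on $(s,t)$ has *initial value* $v$ if, as $s'\downarrow s$, the functions $p_0(s',\cdot)$ remain bounded in $C^\eta(\mathbb T^d)$ and converge uniformly to $v$.

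### 3.2 Modelled distributions

Let $\hat Z$ be a tree model over $Z$. Let $\mathcal U_+$ be spanned by the symbols of degree at least $0$, and $\mathcal F_+$ by the trees of degree greater than $-m$. By the choice of $\kappa$, all degrees in $\mathcal F_+$ exceed $r_++\kappa-m$.

The map $\Gamma_{yx}-\mathrm{id}$ takes values in $\mathcal U_+\oplus\mathcal F_+$. This follows by induction, since each term of $\Gamma\tau-\tau$ has a factor $\nabla^n(\Gamma\sigma-\sigma)$, to which (2.2) applies with $\theta\ge0$. Hence $\mathcal U_+$ and $\mathcal F_+$ are sectors, and $\Gamma_{yx}$ fixes all remaining symbols and trees.

On a strip $s<x_0\le s+T$ with $T\le1$, put $\rho(x)=(x_0-s)^{1/m}$. The space $\mathcal D^{\theta,\eta'}$ consists of the periodic functions $f$ with components of degree $\zeta<\theta$ such that
$$|f(x)|_\zeta\lesssim\rho(x)^{\min(\eta'-\zeta,0)},\qquad|f(y)-\Gamma_{yx}f(x)|_\zeta\lesssim|x-y|^{\theta-\zeta}\rho_{xy}^{\eta'-\theta}$$
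whenever $|x-y|<\rho_{xy}:=\min(\rho(x),\rho(y))$. The local version without weights is denoted by $\mathcal D^\theta$. Components of degree at least $\theta$ are discarded whenever we assert membership of these spaces. For two models, $\|f;\bar f\|$ denotes the best constant in the same bounds for the differences of the left-hand expressions.

We use the following results. Their constants are uniform for $T\le1$ and bounded $s$. Each estimate also holds for differences, with Lipschitz dependence on the data and the model on bounded sets.

- **(H1)** [Hai, Thm 3.10, Prop. 3.28, Lemmas 2.12 and 6.7]. If $f\in\mathcal D^\theta$ with $\theta>0$, there is a unique distribution $\mathcal Rf$ with $(\mathcal Rf-\hat\Pi_xf(x))(\varphi^\lambda_x)=O(\lambda^\theta)$ locally uniformly. If $f$ takes values in $\mathcal U_+$, then $\mathcal Rf$ is its coefficient of $X^0$. If $f$ is polynomial-valued, it is the Taylor jet of $\mathcal Rf$.
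- **(H2)** [Hai, Props 6.12 and 6.13], [HP, Prop. 3.11]. For $\alpha\le0<\omega$, say that $f$ has *type* $(\alpha,\omega)$ if $f\in\mathcal D^{\alpha+\omega,\alpha}$ takes values in a sector with degrees at least $\alpha$. If $\Gamma$ is multiplicative, a product of types $(\alpha,\omega)$ and $(\alpha',\omega)$ has type $(\alpha+\alpha',\omega)$. Composition with smooth functions preserves type $(0,\omega)$ when the degree zero part of the sector is spanned by $1$.
- **(H3)** [Hai, Prop. 6.16, Thm 7.1, Lemmas 7.3 and 7.7]. There is a linear map $\mathcal G$ from $\mathcal F_+$-valued $f\in\mathcal D^{\gamma-m,\,r_++\kappa-m}$ to $\mathcal D^{\gamma,\eta}$, the latter taken with respect to $\Gamma^K$. Its norm is $O(T^\nu)$ for some $\nu>0$, and $\mathcal Gf-\mathcal If$ is polynomial-valued. The function $w=\mathcal R\mathcal Gf$ solves $Lw=\mathcal Rf$ and tends uniformly to $0$ as $x_0\downarrow s$. Here $\Xi_0$ is identified with the constant polynomial it represents.
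- **(H4)** [Hai, Lemma 7.5]. If $Lw=0$ and $w(s,\cdot)\in C^\eta$, the Taylor jet $Jw$ belongs to $\mathcal D^{\gamma,\eta}$.

**Lemma 3.2.** *Statement (H3) also holds with $\Gamma$ in place of $\Gamma^K$.*

*Proof.* Formula (2.10) holds for every tree model, by (2.5). Let $\Phi_x$ fix polynomials, and set
$$\Phi_x\mathcal I\tau=\mathcal I\tau-\sum_{|\tau|+m<|n|\le m}\frac{X^n}{n!}\,\partial^n(g_x\tau)(x).$$
Then $\hat\Pi_x\Phi_x\mathcal I\tau=\Pi^K_x\mathcal I\tau+(\mathrm{id}-\mathsf T^\gamma_x)g_x\tau$. The map $R_{yx}=\Phi_y\Gamma^K_{yx}-\Gamma_{yx}\Phi_x$ is polynomial-valued and vanishes on polynomials. Since $g_y\Gamma_{yx}=g_x$,
$$\hat\Pi_yR_{yx}\mathcal I\tau=(\mathsf T^\gamma_x-\mathsf T^\gamma_y)g_x\tau.$$
By Taylor's formula, the coefficient of $X^n$ in $R_{yx}\mathcal I\tau$ is $O(|x-y|^{\gamma-|n|})$. Now write
$$\Phi_yV(y)-\Gamma_{yx}\Phi_xV(x)=\Phi_y\big(V(y)-\Gamma^K_{yx}V(x)\big)+R_{yx}V(x).$$
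The map $\Phi_y$ is bounded and does not lower degrees, and $|V(x)|\lesssim\rho(x)^{\eta-\gamma}$. So $\Phi$ maps $\mathcal D^{\gamma,\eta}(\Gamma^K)$ boundedly into $\mathcal D^{\gamma,\eta}(\Gamma)$, and the same identity gives the bound for two models. On $\mathcal U_+$, $\Phi$ preserves the coefficient of $X^0$. Thus $\Phi\mathcal G$ has all the required properties. ∎

From now on $\mathcal G$ denotes this modified operator. For $U\in\mathcal U$ with polynomial coefficients $p$, let $F(U)\in\mathcal F$ be the part of degree at most $0$ of
$$\sum_{l,k}\frac{\partial^ka_l(p)}{k!}\,\Xi_l\prod_n(\nabla^nU-p_n)^{k(n)}.$$
As in Lemma 2.4, this map is *triangular*: the coefficient of $\tau$ depends only on components of $U$ of degree at most $|\tau|+m-\kappa$. Also $F(\mathbb U[p])=\mathbb F[p]$. Induction on the degree gives
$$U-\mathcal IF(U)\text{ is a polynomial}\iff U=\mathbb U[p].\tag{3.2}$$

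**Lemma 3.3.** *Let $\theta\in[\eta,\gamma]$ and $\theta'=\min(\theta+\kappa,\gamma)$. The map $V\mapsto F(U_-+V)-F_-$ sends $\mathcal U_+$-valued elements of $\mathcal D^{\theta,\eta}$ to $\mathcal F_+$-valued elements of $\mathcal D^{\theta'-m,\,r_++\kappa-m}$. It is bounded and Lipschitz on bounded sets, jointly with the model.*

*Proof.* By triangularity, the part of $F(U_-+V)$ of degree below $-m$ is $F_-$. By Assumption 2.1, $a_l(p)$ is a finite sum of terms $c(p)p^k$. Here $c$ depends only on the $p_n$ with $|n|<r$, the index $k$ is supported on $|n|>r$, and $(l,k)$ is subcritical. Hence $F(U)$ is the truncation of the corresponding sum of products $\Xi_l\,c(\nabla U)(\nabla U)^k$.

Since $\nabla^n$ commutes with $\Gamma$, the function $\nabla^nV$ has type $(\min(r_+-|n|,0),\omega)$ with $\omega=\theta-r_+$. The constants $\Xi_l$ and $\nabla^nU_-$ are $\Gamma$-invariant. They have types $(\alpha_l,\omega)$ and, when $r<0$, $(r-|n|,\omega)$.

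If $r>0$, then $U_-=0$. By (H2) and (2.2), each product has type $(\alpha,\omega)$ with $\alpha\ge r_++\kappa-m$.

If $r<0$, then $c$ is constant, and we expand the product. Terms containing $V$ satisfy the same bound on $\alpha$, by (2.2) with some $\theta_i=0$. Terms without $V$ are $\Gamma$-invariant constants, and their parts in $\mathcal F_+$ lie in the target space.

Since $\alpha+\omega\ge\theta+\kappa-m$, the claim follows. ∎

Definition 3.1 imposes no continuity on $p$. We now show that it is automatic.

**Proposition 3.4.** *A periodic pair $(u,p)$ is a solution if and only if $U=\mathbb U[p(\cdot)]$ belongs to $\mathcal D^\gamma$, $u=\mathcal RU$ and $Lu=\mathcal RF(U)$. In that case $u-\psi=p_0$, and this function is locally parabolically $\eta$-Hölder.*

*Proof.* By (2.6), $\hat\Pi_xU(x)=\Pi_x[p(x)]$ and $\hat\Pi_xF(U(x))=\Pi^-_x[p(x)]$. In view of (H1) and Lemma 3.3, it only remains to show that (3.1) implies $U\in\mathcal D^\gamma$.

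For $\theta\le\gamma$ put $H_{yx}=U_{<\theta}(y)-\Gamma_{yx}U_{<\theta}(x)$. Since $p$ is locally bounded, (3.1) gives $(u-\hat\Pi_xU_{<\theta}(x))(\varphi^\lambda_x)=O(\lambda^\theta)$. Using this at both $x$ and $y$, we find
$$(\hat\Pi_yH_{yx})(\varphi^\lambda_y)=O(\lambda^\theta)\qquad\text{for }\lambda=|x-y|.$$
By (2.5), the polynomial components of $H_{yx}$ therefore satisfy the $\mathcal D^\theta$ bounds as soon as the other components do.

For $\theta=\eta$ the other components vanish, because $U_{<\eta}-U_-$ is a polynomial. Hence $U\in\mathcal D^\eta$, which also gives the Hölder regularity of $p_0$.

Suppose now that $U\in\mathcal D^\theta$. By triangularity and Lemma 3.3, applied on strips inside $I$, we have $F(U)\in\mathcal D^{\theta'-m}$. The non-polynomial part of $U$ is $\mathcal IF(U)$, and $\Gamma$ commutes with $\mathcal I$ modulo polynomials. So the non-polynomial components satisfy the $\mathcal D^{\theta'}$ bounds, and thus $U\in\mathcal D^{\theta'}$. After finitely many steps we reach $\gamma$.

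Finally, $u-\psi=\mathcal R(U-U_-)=p_0$ by (H1). ∎

**Lemma 3.5.** *If $V\in\mathcal D^{\gamma,\eta}$ takes values in $\mathcal U_+$, then $\sup_t\|\mathcal RV(t,\cdot)\|_{C^\eta}\le C_T\|V\|$. For two models, the difference is bounded by $C_T(\|V;\bar V\|+\|\hat Z-\hat{\bar Z}\|)$ on bounded sets.*

*Proof.* The truncation $f=V_{<\eta}$ is polynomial-valued. The weighted bounds give
$$|f(y)-\Gamma_{yx}f(x)|_\zeta\lesssim|x-y|^{\eta-\zeta}\qquad\text{for }|x-y|<\rho_{xy}.$$
Two arbitrary points at distance much smaller than $T^{1/m}$ can be joined by a chain of such pairs, whose steps first grow and then shrink geometrically. Summing along the chain removes the restriction, and (H1) for polynomial-valued functions gives the claim. Since $\Gamma=\bar\Gamma$ on polynomials, the same argument applies to $f-\bar f$. ∎

### 3.3 The solution flow

**Theorem 3.6.** *Let $Z$ be a multi-index model, $s\in\mathbb R$ and $v\in C^\eta(\mathbb T^d)$. There is a solution with initial value $v$ on an interval $(s,T^*)$, of which every solution with this initial value is a restriction. The maps $\Psi_{s,t}(v)=(u-\psi)(t,\cdot)$ have the following properties.*

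1. *$\Psi_{s,t}(v)=\Psi_{s',t}(\Psi_{s,s'}(v))$ for $s<s'<t<T^*$.*
2. *If $T^*<\infty$, then $\|\Psi_{s,t}(v)\|_{C^\eta}\to\infty$ as $t\uparrow T^*$.*
3. *For every $t_1<T^*$ there is a neighbourhood of $(Z,v)$ on which solutions exist beyond $t_1$, and on which*
$$\sup_{s<t\le t_1}\big\|\Psi^{Z'}_{s,t}(v')-\Psi^{\bar Z}_{s,t}(\bar v)\big\|_{C^\eta}\lesssim\|Z'-\bar Z\|+\|v'-\bar v\|_{C^\eta}.$$

*Proof. Existence.* Let $\hat Z$ be the lift from Theorem 2.8. Let $w$ solve $Lw=\psi^--L\psi$ with $w(s,\cdot)=v$. The source is smooth, so $Jw\in\mathcal D^{\gamma,\eta}$ by (H4). On $\mathcal U_+$-valued elements of $\mathcal D^{\gamma,\eta}$ consider
$$\mathcal M(V)=\mathcal G\big(F(U_-+V)-F_-\big)+Jw.$$
Let $R\ge\|Jw\|+1$. By Lemmas 3.2 and 3.3, $\mathcal M$ is a contraction of the ball of radius $R$ when $T$ is small. Both $R$ and $T$ can be chosen in terms of bounds on $\|v\|_{C^\eta}$, $\|Z\|$ and $|s|$.

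Let $V$ be the fixed point and $U=U_-+V$. Since $U_-=\mathcal IF_-$, (3.2) gives $U=\mathbb U[p]$. Moreover,
$$L\mathcal RU=L\psi+(\mathcal RF(U)-\psi^-)+Lw=\mathcal RF(U).$$
By Proposition 3.4 and Lemma 3.5, $u=\mathcal RU$ is a solution with initial value $v$.

For two sets of data, the Lipschitz bounds, including that of Theorem 2.8, give
$$\|V;\bar V\|\le CT^\nu\|V;\bar V\|+C\big(\|Z-\bar Z\|+\|v-\bar v\|_{C^\eta}\big).$$
Hence, for small $T$,
$$\|V;\bar V\|\lesssim\|Z-\bar Z\|+\|v-\bar v\|_{C^\eta}.\tag{3.3}$$

*Uniqueness for regular solutions.* Call a solution *regular at $s$* if $V=\mathbb U[p]-U_-$ lies in $\mathcal D^{\gamma,\eta}$ on some strip starting at $s$. By Proposition 3.4, every solution is regular at each interior time of its interval.

Suppose that a solution is regular at $s$ and has initial value $v$. By (3.2), $V-\mathcal M(V)$ is polynomial-valued. It is therefore the Taylor jet of a periodic function annihilated by $L$, which tends uniformly to zero at time $s$. This function vanishes, so $V=\mathcal M(V)$.

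Since $R$ was arbitrary, two such solutions agree for a short time. The set of times up to which they agree is closed by continuity, and open by regularity at interior times. So they agree on their common interval.

*Uniqueness in general.* Take any solution with initial value $v$. For $s'>s$ close to $s$, the norms $\|p_0(s',\cdot)\|_{C^\eta}$ are bounded. By the previous step, $V$ coincides after time $s'$ with the fixed point started from $p_0(s',\cdot)$. So its norm on $(s',s+T]$, with weight $(x_0-s')^{1/m}$, is at most $R$, where $R$ and $T$ do not depend on $s'$. Letting $s'\downarrow s$ shows that the solution is regular at $s$.

*Conclusion.* Definition 3.1 is local, so solutions that agree on overlapping intervals can be glued. This gives the maximal solution and property 1. If $T^*<\infty$ and the norm stayed bounded along a sequence $t_j\uparrow T^*$, restarting at $t_j$ would extend the solution beyond $T^*$. This proves property 2. Property 3 follows by applying (3.3) and Lemma 3.5 on finitely many intervals. ∎

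The existence argument works for any tree model over $Z$. By uniqueness, all tree models with the same projection (2.6) yield the same solution.

## 4 Renormalisation and recovery of the model

### 4.1 Counterterms and their action on the SPDE

Suppose that $\Pi^-_x$ and $\nabla^n\Pi_x:=\partial^n\Pi_x/n!$, for $|n|<m$, are continuous functions. Let $\mathsf c\in\bigoplus_{\zeta\le m}\mathcal A_\zeta$ be a polynomial in the $D^k\mathsf a_l$ and the $z_n$ with $|n|<m$. We say that $Z$ is a *smooth model with counterterm* $\mathsf c$ over continuous noises $\xi_l$ if
$$\Pi^-_x(x)=\sum_k\frac{(\nabla\Pi_x(x)-z)^k}{k!}\,D^k\Big(\sum_l\xi_l(x)\,\mathsf a_l+\mathsf c\Big).\tag{4.1}$$
This is the renormalised hierarchy of [BL], evaluated at the base point. In Example 2.3(b), the choice $\mathsf c=z_0\sum_jc_jz_{\mathfrak 3}^j$ gives that of [BOS].

The sum is finite. Indeed, $\nabla^n\Pi_x(x)=z_n$ for $|n|<r$, and sufficiently many of the remaining $D_n$ annihilate the last factor.

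**Theorem 4.1.** *For such a model, every solution has continuous derivatives $\partial^nu$ for $|n|<m$ and satisfies*
$$Lu=\sum_la_l(\mathbf u)\,\xi_l+\mathsf c[\mathbf u].$$

*Proof.* The map $p$ is continuous by Proposition 3.4, and $x\mapsto\pi_{x0}$ is continuous by (2.6). By (M1), $\nabla^n\Pi_x(y)$ and $\Pi^-_x(y)$ are then jointly continuous in $(x,y)$. Test (3.1) against a mollifier and its derivatives, and let $\lambda\to0$. This gives
$$\frac{\partial^nu(x)}{n!}=\nabla^n\Pi_x(x)[p(x)],\qquad Lu(x)=\Pi^-_x(x)[p(x)].$$
Put $f=\sum_l\xi_l(x)a_l+\mathsf c[\,\cdot\,]$. Evaluating (4.1) at $p(x)$ yields
$$Lu(x)=\sum_k\frac{(\mathbf u(x)-p(x))^k}{k!}\,\partial^kf(p(x)).$$
The jets $\mathbf u(x)$ and $p(x)$ differ only in variables with $|n|>r$, and $f$ is a polynomial in these. So the sum equals $f(\mathbf u(x))$. ∎

Together with Theorem 3.6, this shows that convergence of renormalised multi-index models implies convergence of the solutions of the renormalised equations, up to the explosion time of the limit. No information on individual trees is needed.

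### 4.2 The flows determine the model

**Theorem 4.2.** *Let $Z$ and $\bar Z$ be models over the full algebra of Example 2.3(a). Suppose that for every subcritical $a$, every $s$ and every smooth $v$, their maximal solutions $u$ and $\bar u$ agree on their common interval. Then $Z=\bar Z$.*

*Proof.* Write $\Pi_{x\beta}$ for the coefficient of $z^\beta$, and similarly for $\Pi^-$ and $\pi$. Let $|\beta|$ be the degree of $z^\beta$, and $\#\beta$ its number of factors $z_{(l,k)}$. The $D_n$ preserve $\#$.

Suppose that $Z\ne\bar Z$. Choose $\beta$ at which some component differs, with $(\#\beta,|\beta|)$ lexicographically minimal, and put $j=\#\beta$.

Every monomial in $\mathcal P^-$ has $\#\ge1$. Hence $((\Gamma^*_{xy}-\mathrm{id})\Pi^-_y)_\beta$ involves only components preceding $\beta$. By (M1), $E=\Pi^-_{x\beta}-\bar\Pi^-_{x\beta}$ is independent of $x$.

We claim that $E\ne0$. Otherwise $\Pi_{x\beta}=\bar\Pi_{x\beta}$, by (M2), (M3) and (2.5). By (M1),
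$$\Pi_{x\beta}-\Pi_{y\beta}=\sum_n\pi^{(n)}_{xy,\beta}\,(\cdot-y)^n+\text{terms involving only preceding components}.$$
So the components $\pi_{xy,\beta}$ would agree too, contradicting the choice of $\beta$. In particular $j\ge1$.

For $\varepsilon\in[0,1]$, the morphism $z^{\beta'}\mapsto\varepsilon^{\#\beta'}z^{\beta'}$ commutes with the $D_n$. It maps $Z$ and $\bar Z$ to models $Z^\varepsilon$ and $\bar Z^\varepsilon$ with
$$\|Z^\varepsilon-\bar Z^\varepsilon\|=O(\varepsilon^j),\qquad\|Z^\varepsilon-Z^0\|=O(\varepsilon).$$
The solutions for $(Z^\varepsilon,a)$ are those for $(Z,\varepsilon a)$. So $Z^\varepsilon$ and $\bar Z^\varepsilon$ still have the same solutions.

Fix a point $x^\circ$, a subcritical $a$, and a solution $w$ of $Lw=0$ that is a trigonometric polynomial in space. Start from $v=w(s,\cdot)$, with $s$ slightly below $x^\circ_0$. For $\varepsilon=0$ the solution is $w$, with jet $\mathbf w$. By (3.3), near $x^\circ$ the jets satisfy
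$$p^\varepsilon-\mathbf w=O(\varepsilon),\qquad p^\varepsilon-\bar p^\varepsilon=O(\varepsilon^j).$$
Since $Lu^\varepsilon=L\bar u^\varepsilon$, the two-model version of (H1), together with Lemma 3.3 and (3.3), gives
$$\Big|\sum_{\beta'}\varepsilon^{\#\beta'}\Big(z^{\beta'}[a,p^\varepsilon(x)]\,\Pi^-_{x\beta'}-z^{\beta'}[a,\bar p^\varepsilon(x)]\,\bar\Pi^-_{x\beta'}\Big)(\varphi^\lambda_x)\Big|\lesssim\varepsilon^j\lambda^{\gamma-m}.$$
For fixed $\lambda$, replacing $\bar p^\varepsilon$ by $p^\varepsilon$ changes the sum by $O(\varepsilon^{j+1})$, because $\#\beta'\ge1$. The terms with $\#\beta'<j$ then cancel. Dividing by $\varepsilon^j$ and letting $\varepsilon\to0$, we obtain
$$\Big|\sum_{\#\beta'=j}z^{\beta'}[a,\mathbf w(x)]\,\big(\Pi^-_{x\beta'}-\bar\Pi^-_{x\beta'}\big)(\varphi^\lambda_x)\Big|\lesssim\lambda^{\gamma-m},\tag{4.2}$$
uniformly for $x$ near $x^\circ$ and small $\lambda$.

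These monomials involve finitely many $z_{(l,k)}$, and only those $z_n$ with $|n|<m$, which correspond to spatial derivatives. The values of all these variables at $x^\circ$ can be prescribed freely, by choosing first $w$ and then a polynomial $a$. Distinct monomials are linearly independent. Hence there are finitely many pairs $(a,w)$ for which the square matrix $(z^{\beta'}[a,\mathbf w(x)])$ is invertible at $x^\circ$, and so also nearby.

Inverting it in (4.2) gives $|E(\varphi^\lambda_x)|\lesssim\lambda^{\gamma-m}$ near $x^\circ$. Since $\gamma>m$ and $x^\circ$ was arbitrary, $E=0$. This is a contradiction. ∎

## References

[BH] I. Bailleul, M. Hoshino. Paracontrolled calculus and regularity structures I. *J. Math. Soc. Japan* 73 (2021).

[BBH] C. Bellingeri, Y. Bruned, Y. Hou. Flows driven by multi-indices rough paths. arXiv preprint, February 2025.

[BOS] L. Broux, F. Otto, R. Steele. Multi-index based solution theory to the $\Phi^4$ equation in the full subcritical regime. arXiv:2503.01621.

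[BOT] L. Broux, F. Otto, M. Tempelmayr. Lecture notes on Malliavin calculus in regularity structures. arXiv preprint, 2024.

[BCCH] Y. Bruned, A. Chandra, I. Chevyrev, M. Hairer. Renormalising SPDEs in regularity structures. *J. Eur. Math. Soc.* 23 (2021).

[BHZ] Y. Bruned, M. Hairer, L. Zambotti. Algebraic renormalisation of regularity structures. *Invent. Math.* 215 (2019).

[BHLZ] Y. Bruned, Y. Hou, P. Laubie, Z. Zhu. Banach fixed point and flow approach for rough analysis. arXiv:2602.17437.

[BL] Y. Bruned, P. Linares. A top-down approach to algebraic renormalization in regularity structures based on multi-indices. arXiv:2307.03036.

[CF] A. Chandra, L. Ferdinand. A flow approach to the generalized KPZ equation. arXiv preprint, 2024.

[Dav] A. M. Davie. Differential equations driven by rough paths: an approach via discrete approximation. *Appl. Math. Res. Express* (2008).

[GT] S. Gabriel, M. Tempelmayr. Weak universality for stochastic reaction-diffusion models with long-range correlated noise. arXiv:2605.28677.

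[Hai] M. Hairer. A theory of regularity structures. *Invent. Math.* 198 (2014).

[HP] M. Hairer, É. Pardoux. A Wong–Zakai theorem for stochastic PDEs. *J. Math. Soc. Japan* 67 (2015).

[Lin] P. Linares. Insertion pre-Lie products and translation of rough paths based on multi-indices. arXiv preprint, 2023.

[LOT] P. Linares, F. Otto, M. Tempelmayr. The structure group for quasi-linear equations via universal enveloping algebras. *Comm. Amer. Math. Soc.* 3 (2023).

[LOTT] P. Linares, F. Otto, M. Tempelmayr, P. Tsatsoulis. A diagram-free approach to the stochastic estimates in regularity structures. *Invent. Math.* 237 (2024).

[LV] T. Lyons, N. Victoir. An extension theorem to rough paths. *Ann. Inst. H. Poincaré Anal. Non Linéaire* 24 (2007).

[OSSW] F. Otto, J. Sauer, S. Smith, H. Weber. A priori bounds for quasi-linear SPDEs in the full sub-critical regime. arXiv:2103.11039.

[TZ] N. Tapia, L. Zambotti. The geometry of the space of branched rough paths. *Proc. Lond. Math. Soc.* 121 (2020).
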